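\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Comment on Clifford Algebra Valued Observables: Bell's Theorem Holds Even If They Are Admitted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp three-party Bell inequality which holds for local observables valued in any Clifford algebra, and which quantum mechanics violates. With two parties no such inequality exists.
\end{abstract}

\maketitle

Christian has claimed that local observables valued in a Clifford algebra reproduce the singlet correlations \cite{Joy}, and later that his framework extends to every entangled state \cite{Joy2}. Paw\l owski \cite{Paw} replied that these observables are not scalars and therefore have no bearing on Bell's Theorem. Other critics have disputed the meaning of the model \cite{meaning} or found errors in its algebra \cite{errors}. This leaves open whether a correct model of the same kind could succeed, once its observables are accepted. We show that it could not. Namely, two Greenberger-Horne-Zeilinger (GHZ) states shared by three parties give correlations which no such model reproduces, whatever the size of the algebra.

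Let us first write down what we accept. In place of Bell's correlation function we take
\be\label{two}
\langle AB\rangle=\int_\Lambda \tau\big(A(\lambda)B(\lambda)\big)\,d\rho(\lambda),
\qquad
\langle ABC\rangle=\int_\Lambda \tau\big(A(\lambda)B(\lambda)C(\lambda)\big)\,d\rho(\lambda),
\ee
where the probability distribution $\rho$ does not depend on the settings and each observable depends only on $\lambda$ and the local setting. The observables lie in a real Clifford algebra with any finite number of generators $e_n$, $e_n^2=\pm1$, and $\tau$ denotes the scalar part. Christian asks for the average of the whole product to be a scalar, so (\ref{two}) demands less than he does. The algebra and the order of the factors may both depend on $\lambda$, though not on the settings.

Let $\dagger$ be the linear map which reverses products and sends $e_n$ to $e_n^{-1}$. Left multiplication, in the basis of products of generators, represents the algebra by real matrices. In this representation $\dagger$ is the transposition and $\tau$ is the normalized trace. Our one condition is that every observable has operator norm at most 1. It is met whenever $A^\dagger A=1$, and so by the scalars $\pm1$, by Christian's bivectors ${\bm\mu}\cdot{\bf a}$ and by all unit quaternions. Some bound of this kind is necessary, since unbounded real numbers already reproduce any finite table of correlations. We call all this a \emph{Clifford model}.

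Two parties cannot refute these models. By Tsirelson's theorem \cite{Tsi}, the quantum correlations of two parties with finitely many $\pm1$ valued measurements have the form ${\bf u}\cdot{\bf v}$, with real unit vectors ${\bf u}$ and ${\bf v}$ fixed by the local settings. Take $e_n^2=1$, independent fair signs $\lambda_n$, and $A=\sum_n\lambda_nu_ne_n$, $B=\sum_n\lambda_nv_ne_n$. Then the average of $AB$ is exactly the scalar ${\bf u}\cdot{\bf v}$. The strongest earlier obstruction that we know of comes from dimension witnesses \cite{dim}: for every $m$, some two-party quantum correlations are not mixtures of scalar products of unit vectors in $\mathbb{R}^m$. This excludes any one fixed algebra, but a larger algebra always escapes.

Now take three parties, labelled by $k=1,2,3$ modulo 3. Party $k$ chooses among eight observables $X_k$, $Y_k$, $Z_k$, $N_k$, $P_k^\pm$, $Q_k^\pm$. We abbreviate three joint choices of the other two parties by
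\be\label{UVW}
U_k=Z_{k+1}Z_{k+2},\qquad V_k=X_{k+1}N_{k+2},\qquad W_k=-Y_{k+1}N_{k+2},
\ee
and define
\be
&&z=\langle Z_1Z_2Z_3\rangle,\qquad x_k=\langle X_kV_k\rangle,\qquad y_k=\langle Y_kW_k\rangle,\label{xyz}\\
&&p_k=\frac{1}{2\sqrt2}\big\langle P_k^+(U_k+V_k)+P_k^-(U_k-V_k)\big\rangle,\label{p}\\
&&q_k=\frac{1}{2\sqrt2}\big\langle Q_k^+(U_k+W_k)+Q_k^-(U_k-W_k)\big\rangle,\label{q}
\ee
where the brackets are expanded linearly into three-party correlations, 31 in all. The last two quantities are normalized CHSH expressions \cite{CHSH} between one party and the other two.

Our result has three parts.

(a) \emph{In every Clifford model the numbers (\ref{xyz})--(\ref{q}) lie in $[-1,1]$ and satisfy}
\be\label{main}
\Theta:=4\arccos z+\sum_{k=1}^3\big(\arccos x_k+\arccos y_k+4\arccos p_k+4\arccos q_k\big)\geq\pi ,
\ee
\emph{and consequently the linear Bell inequality}
\be\label{lin}
S:=4z+\sum_{k=1}^3\big(x_k+y_k+4p_k+4q_k\big)\leq 34\cos\frac{\pi}{34}<33.855 .
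\ee

(b) \emph{Quantum mechanics, with two qubits per party and outcomes $\pm1$, gives $\Theta=0$ and $S=34$.}

(c) \emph{Unit quaternions attain $\Theta=\pi$, so (\ref{main}) is sharp. They also attain $S=12+22\cos(\pi/22)>33.776$.}

Two familiar kinds of three-party test could not have served. With two settings per party, all quantum correlations of the full product of outcomes are mixtures of functions $\cos(\phi_1+\phi_2+\phi_3)$, where each angle is fixed by the local setting \cite{WW}. Any set of perfect three-party correlations allowed by quantum mechanics is also produced by such a function \cite{BH}. In both cases the complex numbers $e^{i\phi_k}$ form a Clifford model. We therefore combine two known tools: the perfect GHZ correlations \cite{GHZ}, and the fact that a nearly maximal CHSH value forces approximate anticommutation \cite{rigid}. Angles between correlations are also a known device, used in the description of the two-party quantum set \cite{Tsi,Landau}. To our knowledge the obstruction obtained from these tools is new.

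We begin with (b). Let the parties share two copies of $(|000\rangle+|111\rangle)/\sqrt2$, each party holding one qubit of each copy, and let each of them use
\be\label{qm}
Z=\sigma_x\otimes 1,\quad X=\sigma_y\otimes\sigma_x,\quad Y=\sigma_y\otimes\sigma_y,\quad N=-\sigma_x\otimes\sigma_x,\quad
P^\pm=\frac{Z\pm X}{\sqrt2},\quad Q^\pm=\frac{Z\pm Y}{\sqrt2}.
\ee
Since $Z$ anticommutes with $X$ and with $Y$, all eight observables have eigenvalues $\pm1$. On a GHZ state $\sigma_x\sigma_x\sigma_x$ has the value $+1$, while $\sigma_y\sigma_y\sigma_x$ and its permutations have the value $-1$. Multiplying the values for the two copies we get $\langle ZZZ\rangle=1$, $\langle XXN\rangle=1$ and $\langle YYN\rangle=-1$, whichever party measures $N$. Thus $z=x_k=y_k=1$. By linearity $p_k=(z+x_k)/2=1$ and $q_k=(z+y_k)/2=1$, which is (b).

For (a) we first remove the hidden variable. Let $\mathcal T$ be the set of tables of correlations of the form $\re\tau(ABC)$, with the factors in the order $1,2,3$. Here all observables are unitary elements of a finite direct sum of complex matrix algebras, and $\tau$ is a convex combination of the normalized traces of the summands. Taking direct sums shows that $\mathcal T$ is convex. For each fixed $\lambda$ a Clifford model gives a point of $\mathcal T$, for two reasons. First, the order of the factors is immaterial: cyclic shifts do not change a trace, and $\re\tau(ACB)=\re\tau(A^\dagger B^\dagger C^\dagger)$. Second, a matrix of norm at most 1, with polar decomposition $A=F|A|$ and $F$ unitary, is the mean of the two unitaries
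\be
F\Big(|A|\pm i\sqrt{1-|A|^2}\Big).
\ee
Replacing every observable independently by one of its two unitaries, with probability $1/2$ each, leaves the correlations unchanged. The average over $\lambda$ therefore lies in the closure of $\mathcal T$, and by continuity it is enough to prove (a) on $\mathcal T$. From now on all observables are unitary, and (\ref{UVW}) are products of matrices.

For unitaries $F$ and $G$ put
\be
d(F,G)=\arccos\re\tau(F^\dagger G).
\ee
This is the angle between two unit vectors for the real scalar product $\re\tau(F^\dagger G)$, so it obeys the triangle inequality, and $d(F,-F)=\pi$. It does not change if both arguments are multiplied by the same unitary, on the left or on the right. Hence
\be\label{add}
d(FG,F'G')\leq d(F,F')+d(G,G').
\ee

Next we see what one CHSH expression implies. Fix $k$, drop the index, and take the spectral decomposition $T:=U^\dagger V=\sum_t t\,\Pi_t$. Every eigenvalue can be written as $t=\pm ie^{2i\delta_t}$ with $|\delta_t|\leq\pi/4$. Then $t^2=-e^{4i\delta_t}$ and
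\be\label{cos}
\big(|1+t|+|1-t|\big)^2=4+2|1-t^2|=8\cos^2\delta_t .
\ee
We have $U\pm V=U(1\pm T)$, and $|\tau(F\Pi_t)|\leq\tau(\Pi_t)$ for every unitary $F$. So (\ref{p}) gives
\be
|p|\leq\frac1{2\sqrt2}\sum_t\big(|1+t|+|1-t|\big)\tau(\Pi_t)=\sum_t\cos\delta_t\;\tau(\Pi_t)=\re\tau(R),
\ee
where $R=\sum_te^{i\delta_t}\Pi_t$ is a unitary with $R^4=-T^2$. In particular $|p|\leq1$ and $d(R,1)\leq\arccos p$. By (\ref{add}),
\be
d(T^\dagger,-T)=d(1,-T^2)=d(1,R^4)\leq4\arccos p .
\ee
Conjugating by $U$ gives the first of the two inequalities
\be\label{anti}
d(UV^\dagger,-VU^\dagger)\leq4\arccos p,\qquad d(U^\dagger W,-W^\dagger U)\leq4\arccos q .
\ee
The second, together with $|q|\leq1$, follows from the same argument with $T=U^\dagger W$, this time without the conjugation.

Now let $K_k=X_kY_k^\dagger$. From (\ref{xyz}) we have $d(X_k,V_k^\dagger)=\arccos x_k$ and $d(Y_k^\dagger,W_k)=\arccos y_k$. The observable $N_{k+2}$ cancels in the product $V_kW_k^\dagger$, which therefore equals $-K_{k+1}$ exactly. Consider the chain
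\be\label{chain}
U_kK_k\;\longrightarrow\;U_kV_k^\dagger W_k\;\longrightarrow\;-V_kU_k^\dagger W_k\;\longrightarrow\;V_kW_k^\dagger U_k=-K_{k+1}U_k .
\ee
By (\ref{add}) the first step has length at most $\arccos x_k+\arccos y_k$. By (\ref{anti}) the second and third have lengths at most $4\arccos p_k$ and $4\arccos q_k$. Thus
\be\label{step}
d(U_kK_k,-K_{k+1}U_k)\leq\epsilon_k ,
\ee
where $\epsilon_k$ is the $k$th term of the sum in (\ref{main}). Up to this error, each party changes the sign of $K$ and hands it on to the next party. The number of parties is odd, so $K_1$ comes back with the wrong sign. Explicitly, using (\ref{step}) for $k=1,2,3$ in turn,
\be\label{round}
d(U_3U_2U_1K_1,\,-K_1U_3U_2U_1)\leq\epsilon_1+\epsilon_2+\epsilon_3 .
\ee
But $U_3U_2U_1=(Z_1Z_2)(Z_3Z_1)(Z_2Z_3)=(Z_1Z_2Z_3)^2$, which lies within $2\arccos z$ of $1$. Replacing it by $1$ in both arguments of (\ref{round}) we obtain
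\be
\pi=d(K_1,-K_1)\leq4\arccos z+\epsilon_1+\epsilon_2+\epsilon_3=\Theta ,
\ee
and this is (\ref{main}).

To get (\ref{lin}), put $\theta_0=\pi/34$ and note that
\be\label{tangent}
\cos\theta\leq\cos\theta_0-(\theta-\theta_0)\sin\theta_0\qquad\text{for }0\leq\theta\leq\pi .
\ee
On $[0,\pi/2]$ this is the concavity of the cosine. On $[\pi/2,\pi]$ the right side exceeds $\cos\theta_0-\pi\sin\theta_0>0$, while the left side is not positive. Counted with multiplicity, $\Theta$ is a sum of 34 angles and $S$ is the sum of their cosines. Adding up (\ref{tangent}) gives $S\leq34\cos\theta_0-(\Theta-\pi)\sin\theta_0\leq34\cos\theta_0$, which completes (a).

It remains to show (c). The quaternions, with units ${\bf i}$ and ${\bf j}$, are the even part of Christian's algebra; $\dagger$ is the conjugation and $\tau$ is the real part. Choose any $\zeta,\xi,\eta,\kappa\geq0$ with $4\zeta+3\xi+3\eta+12\kappa=\pi$, and give all three parties
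\be
Z=e^{-{\bf i}(\zeta+2\pi)/3},\quad X={\bf j},\quad Y=e^{{\bf i}(\eta-\xi)/2},\quad N=-e^{{\bf i}\xi},\quad
P^\pm=\frac{(U\pm V)^\dagger}{|U\pm V|},\quad Q^\pm=\frac{(U\pm W)^\dagger}{|U\pm W|},
\ee
where $U=Z^2$, $V=-{\bf j}e^{{\bf i}\xi}$ and $W=e^{{\bf i}(\xi+\eta)/2}$, in agreement with (\ref{UVW}). Then $z=\cos\zeta$, $x_k=\cos\xi$ and $y_k=\cos\eta$. The quaternions $U$ and $V$ are orthogonal, so $|U\pm V|=\sqrt2$ and $p_k=1$. Moreover
\be
U^\dagger W=e^{{\bf i}(4\zeta+3\xi+3\eta+8\pi)/6}=-{\bf i}\,e^{-2{\bf i}\kappa},
\ee
so $q_k=\cos\kappa$ by (\ref{cos}). Hence $\Theta=4\zeta+3\xi+3\eta+12\kappa=\pi$. The choice $\zeta=\xi=\eta=\kappa=\pi/22$ gives $S=12+22\cos(\pi/22)$. QED.

\

The proof of (a) used nothing about Clifford algebras beyond their matrix representation. It applies equally to arbitrary complex matrices of norm at most 1, with $\tau$ the real part of the normalized trace, and so to observables valued in any group of unitary matrices. It also applies with more than three parties: fix the settings of the others and absorb their factors into neighbouring observables.

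Associativity cannot be dropped. In the octonions take $Z_k=1$, let $X_1$, $X_2$ and $X_3=X_1X_2$ be the three imaginary quaternion units, and let $\ell$ be an imaginary unit orthogonal to them. Put $Y_k=X_k\ell$ and $N_k=-X_k$, and define $P_k^\pm$, $Q_k^\pm$ by the combinations in (\ref{qm}). The real part of a triple product is cyclic and independent of the bracketing, and $Y_kY_{k+1}=-X_kX_{k+1}$, so $\Theta=0$. Unit octonions, which form the 7-sphere invoked in \cite{Joy2}, are excluded instead by their fixed dimension \cite{dim}.

The violation is small. If noise multiplies all the quantum correlations by $v$, then (\ref{main}) is violated exactly when $v>\cos(\pi/34)\approx0.9957$. We have not determined the maximum of $S$ between the values in (\ref{lin}) and (c), nor how large a violation other inequalities allow.

\begin{thebibliography}{99}

\bibitem{Joy} J. Christian, \emph{Disproof of Bell's Theorem by Clifford Algebra Valued Local Variables}, arXiv:quant-ph/0703179.

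\bibitem{Joy2} J. Christian, \emph{Disproofs of Bell, GHZ, and Hardy Type Theorems and the Illusion of Entanglement}, arXiv:0904.4259.

\bibitem{Paw} M. Paw\l owski, \emph{Comment on: Disproof of Bell's Theorem by Clifford Algebra Valued Local Variables}, arXiv:quant-ph/0703218.

\bibitem{meaning} P. Grangier, arXiv:0707.2223; T. T. Yong, arXiv:0712.1637.

\bibitem{errors} F. Moldoveanu, arXiv:1109.0535; R. D. Gill, Entropy {\bf 22}, 61 (2020), arXiv:1203.1504.

\bibitem{Tsi} B. S. Tsirelson, J. Soviet Math. {\bf 36}, 557 (1987).

\bibitem{dim} T. V\'ertesi and K. F. P\'al, Phys. Rev. A {\bf 79}, 042106 (2009); J. Bri\"et, H. Buhrman and B. Toner, Commun. Math. Phys. {\bf 305}, 827 (2011), arXiv:0901.2009.

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).

\bibitem{WW} R. F. Werner and M. M. Wolf, Phys. Rev. A {\bf 64}, 032112 (2001).

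\bibitem{BH} A. Bene Watts and J. W. Helton, \emph{3XOR Games with Perfect Commuting Operator Strategies Have Perfect Tensor Product Strategies and are Decidable in Polynomial Time}, arXiv:2010.16290.

\bibitem{GHZ} D. M. Greenberger, M. A. Horne, A. Shimony and A. Zeilinger, Am. J. Phys. {\bf 58}, 1131 (1990); N. D. Mermin, Phys. Rev. Lett. {\bf 65}, 1838 (1990).

\bibitem{rigid} S. J. Summers and R. Werner, Commun. Math. Phys. {\bf 110}, 247 (1987); M. McKague, T. H. Yang and V. Scarani, J. Phys. A {\bf 45}, 455304 (2012).

\bibitem{Landau} L. J. Landau, Found. Phys. {\bf 18}, 449 (1988); Ll. Masanes, arXiv:quant-ph/0309137.

\end{thebibliography}

\end{document}
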